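\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\mlt}{{\rm mlt}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Aut}{\operatorname{Aut}}
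\newcommand{\inj}{\operatorname{inj}}

\title{Maximum likelihood thresholds for matrix normal models with discrete data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen and Makam found the exact number of samples for which the Maximum Likelihood Estimate (MLE) in a matrix normal model exists, or exists uniquely, for Lebesgue almost all data. Binary, count and rounded data lie in a null set and are not covered. We prove that the same thresholds hold for such data with probability tending to one, without a single extra sample. For independent fair bits, random signs and a broad class of other integer distributions, this holds in all formats. For an arbitrary non-constant distribution that is integer valued or finitely supported, it holds away from finitely many conics. The main tools are reflection functors, small test representations of Kronecker quivers over finite fields, and an equidistribution theorem modulo prime powers.
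\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Matrix normal models are attractive because they can be fitted to very few samples. The question of how few was studied by Soloveychik and Trushin \cite{ST}, by Drton, Kuriki and Hoff \cite{DKH}, and by Am\'endola, Kohn, Reichenbach and Seigal \cite{AKRS}, who translated it into invariant theory. Derksen and Makam \cite{DM} found the exact answer, and Derksen, Makam and Walter \cite{DMW} extended it to tensors. For Gaussian samples further above the threshold, there are also error bounds \cite{FORW,HC}.

The exact results describe all data outside an algebraic subset. However, ratings, counts and rounded measurements take values in a discrete set, and a discrete distribution may give much of its mass to that subset. The degrees of the equations grow with the dimensions, so the Schwartz--Zippel bound says nothing about a fixed distribution. Already for one square sample of bits, the assertion that an MLE exists with high probability is Koml\'os' theorem on the invertibility of random matrices \cite{Komlos}. We know of no earlier result for a fixed discrete distribution that reaches the threshold in general formats.

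\subsubsection*{\bf Summary of the results} We remove the continuity assumption from the main theorem of \cite{DM}, with ``almost surely'' necessarily replaced by ``with probability tending to one''. For bits, signs, uniform ratings and rounded Gaussians, the result covers every format. For more general distributions it covers all formats outside a thin set.

\subsection{Matrix normal models}
Let $K=\R$ or $\C$. The model $\mathcal M_K(p,q)$ consists of the concentration matrices $\Psi=\Psi_1\otimes\Psi_2$, with $\Psi_1$ and $\Psi_2$ positive definite of sizes $p$ and $q$. Given $Y=(Y_1,\dots,Y_m)\in\Mat_{p,q}^m(K)$, an MLE is a point of the model that maximizes
$$
l_Y(\Psi)=\frac m2\log\det\Psi-\frac12\sum_{i=1}^m Y_i^\dag\Psi Y_i,
$$
where each $Y_i$ is read as a vector of length $pq$. Throughout, we put
$$
\Delta=mpq-p^2-q^2,\qquad d=\gcd(p,q),
$$
and we call $(p,q,m)$ {\em admissible} if $\Delta\geq0$ or $\Delta=-d^2$.

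\begin{theorem}[Derksen--Makam \cite{DM}]\label{theo:DM}
If $(p,q,m)$ is admissible, then an MLE exists for almost all $Y$. It is unique for almost all $Y$ if and only if $\Delta>0$ or $d=1$. If $(p,q,m)$ is not admissible, then $l_Y$ is unbounded for every $Y$.
\end{theorem}

This determines the thresholds $\mlt_b$, $\mlt_e$ and $\mlt_u$, the sample sizes from which on boundedness, existence and unique existence hold almost everywhere. For an admissible triple, we call $Y$ {\em degenerate} if it is an exception to the theorem. That is, either there is no MLE, or the MLE is not unique although $\Delta>0$ or $d=1$.

\subsection{Discrete data and main results}
Let the $mpq$ entries of $Y$ be independent with a common distribution $\mu$. The following statements hold for both $K=\R$ and $K=\C$, and need no moment assumptions.

\begin{theorem}\label{theo:main}
Let $\mu$ be a distribution on $\Z$ such that, for some prime $\ell$,
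\begin{equation}\label{eq:coll}
\sum_{a=0}^{\ell-1}\mu(a+\ell\Z)^2<\ell^{-1/2}.
\end{equation}
Then $\PP(Y\text{ is degenerate})\to0$ as $p+q+m\to\infty$ through admissible triples.
\end{theorem}

Condition \eqref{eq:coll} holds with $\ell=3$ for random signs. It holds with $\ell=2$ whenever the probability of an odd value lies in $[0.18,0.82]$. This includes fair bits, the uniform distribution on $\{1,\dots,n\}$ for any $n\geq2$, and Poisson distributions of mean at least $1/4$. For example, if $(p,q)$ runs through the Fibonacci pairs $(3,8),(8,21),(21,55),\dots$, then three random sign matrices have a unique MLE with probability tending to one, whereas two matrices never have one.

Without \eqref{eq:coll}, we lose only the triples where $m$ and $\Delta$ are both bounded.

\begin{theorem}\label{theo:general}
Let $\mu$ be a distribution on $K$ that is not a point mass, and whose atoms lie in a finitely generated subring of $K$.
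\begin{enumerate}
\item $\PP(Y\text{ is degenerate})\to0$ as $m+|\Delta|\to\infty$ through admissible triples.
\item If $\Delta>0$, then $\PP(Y\text{ is degenerate})\leq Ce^{-c\sqrt\Delta}$, where $C,c>0$ depend only on $\mu$ and $m$.
\end{enumerate}
\end{theorem}

The hypothesis allows all non-constant integer valued or finitely supported distributions, as well as zero-inflated continuous ones. When $\Delta$ is comparable to $pq$ and $\mu$ has an atom, the exponent in (2) has the right order. Indeed, with probability at least $e^{-Cq}$ the first two rows agree in every sample, and then $l_Y$ is unbounded.

For $0<\eta<1$, define $\mlt_b^{\mu,\eta}$, $\mlt_e^{\mu,\eta}$ and $\mlt_u^{\mu,\eta}$ like the usual thresholds, with ``almost everywhere'' replaced by ``with probability at least $1-\eta$''.

\begin{corollary}\label{cor:thresh}
Fix $0<\eta<1$. If $\mu$ is as in Theorem~\ref{theo:main}, then for all but finitely many $(p,q)$,
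$$
\mlt_b^{\mu,\eta}=\mlt_b,\qquad \mlt_e^{\mu,\eta}=\mlt_e,\qquad \mlt_u^{\mu,\eta}=\mlt_u.
$$
If $\mu$ is as in Theorem~\ref{theo:general}, the same holds for all $(p,q)$ outside finitely many conics.
\end{corollary}

The proofs also apply to correlated data.

\begin{corollary}\label{cor:round}
Let $Y$ be obtained by rounding to the nearest integer the entries of a real Gaussian array, whose mean is arbitrary and whose covariance matrix has all eigenvalues at least $1/4$. Then the conclusion of Theorem~\ref{theo:main} holds, uniformly in the mean and covariance.
\end{corollary}

\begin{remark}
We expect Theorem~\ref{theo:main} to hold for every non-constant $\mu$, but we do not prove this. For instance, very biased bits in the Fibonacci formats remain open. We claim no rate in Theorem~\ref{theo:main}.
\end{remark}

\subsection{Organization}
Section~\ref{sec:quiver} recalls the quiver viewpoint of \cite{AKRS,DM}, which lets us reduce the data modulo a prime. There are too many potential destabilizing subspaces for a direct union bound. What we can estimate, in Section~\ref{sec:finite}, is the number of morphisms from a {\em small} representation. In Section~\ref{sec:tests} we construct small representations that detect every failure of stability, and Section~\ref{sec:stab} draws the consequences. When $m$ and $\Delta$ are bounded this construction has no room to work, and Section~\ref{sec:powers} supplies a different argument modulo prime powers. The main results are proved in Section~\ref{sec:mnm}.

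Several ideas are borrowed. Reflection functors are due to Bernstein, Gelfand and Ponomarev \cite{BGP}, and appear as castling transforms in \cite{DMW}. The separation of sparse and non-sparse vectors follows Maples \cite{Maples} and Wood \cite{Wood}. Lemma~\ref{lem:expander} is a variant of Reineke's dimension expanders \cite{Reineke}, which rest on Schofield's work \cite{Schofield}. Section~\ref{sec:powers} builds on the method of Bogdanov and Viola \cite{BV} and Viola \cite{Viola} for fooling polynomials.

\section{Quiver representations}\label{sec:quiver}
We refer to \cite{DW} for background. A representation $M$ of the $m$-Kronecker quiver over a field $F$ consists of linear maps $M_1,\dots,M_m\colon M_y\to M_x$ between finite dimensional spaces. Its dimension vector is $(\dim M_x,\dim M_y)$, and $|M|$ is the sum of the two entries. The data $Y$ form a representation of dimension $\alpha=(p,q)$. The Euler form is
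$$
\langle\beta,\gamma\rangle=\beta_x\gamma_x+\beta_y\gamma_y-m\beta_y\gamma_x,
$$
so that $\Delta=-\langle\alpha,\alpha\rangle$. Inside this form, a representation stands for its dimension vector. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext=\Ext^1$. Then $\langle M,N\rangle=\hom(M,N)-\ext(M,N)$, both terms are at most $m|M||N|$, and $\Ext$ is right exact in each variable.

\subsection{Stability and MLEs}
A representation of dimension $(p,q)$ is {\em stable} if every proper non-zero subrepresentation, of dimension $(x,y)$ say, has $y/q<x/p$. It is {\em absolutely stable} if it is stable over $\overline F$. Over a finite field, $M$ is absolutely stable if and only if it is stable and $\End M=F$. (The Harder--Narasimhan filtration and the socle are Galois invariant, so a stable representation becomes a direct sum of stable ones over $\overline F$.)

We use the following dictionary, which combines \cite{AKRS} and \cite{King}; see \cite[Sections 2 and 4, Lemma 6.2]{DM}.

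\begin{theorem}\label{theo:dict}
An MLE given $Y$ exists if and only if, over $\C$, $Y$ is a direct sum of stable representations with dimension vectors proportional to $(p,q)$. The MLE is unique if $Y$ is stable over $\C$. Conversely, uniqueness implies that $Y$ is indecomposable over $K$.
\end{theorem}

\begin{definition}
Let $(p,q,m)$ be admissible. A representation $V$ of dimension $(p,q)$ is {\em typical} if
\begin{itemize}
\item $\Delta>0$ and $V$ is absolutely stable; or
\item $\Delta=-d^2$ and $\dim\End V=d^2$, or equivalently $\Ext(V,V)=0$; or
\item $\Delta=0$ (so $m=2$ and $p=q$) and the binary form $\det(sV_1+tV_2)$ is non-zero with no repeated root over $\overline F$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:typical}
A typical tuple over $K$ is not degenerate. If $Y$ has entries in a subring $A\subseteq K$, and its image under a homomorphism $A\to\F_\ell$ is typical, then $Y$ is typical.
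\end{lemma}

\begin{proof}
Apply Theorem~\ref{theo:dict}. The case $\Delta>0$ is immediate. If $\Delta=-d^2$, a typical tuple has an open complex orbit, so it is isomorphic to a generic one and Theorem~\ref{theo:DM} applies. If $\Delta=0$, it is a direct sum of stable representations of dimension $(1,1)$ over $\C$.

The tuples that are not typical are cut out, over every field, by the same polynomials with integer coefficients. For stability, this holds because Grassmannians are proper over $\Z$. The second claim follows.
\end{proof}

Generic tuples in characteristic zero are typical, by \cite[Section 6]{DM}.

\subsection{Reflection functors}
Let $\ev_M\colon M_y^m\to M_x$ send $(u_i)$ to $\sum M_iu_i$. We call $M$ {\em spanned} if $\ev_M$ is onto. Define $\Sigma M$ by $(\Sigma M)_x=M_y$ and $(\Sigma M)_y=\ker\ev_M$, with the coordinate projections as maps. The map $\sigma(x,y)=(y,my-x)$ preserves the Euler form. Let $I$ be the representation of dimension $(0,1)$.

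\begin{lemma}\label{lem:refl}
The functor $\Sigma$ preserves injections, and has the following properties.
\begin{enumerate}
\item If $M$ is spanned of dimension $\beta$, then $\Sigma M$ has dimension $\sigma\beta$, and $\Hom(M,N)\cong\Hom(\Sigma M,\Sigma N)$ for all $N$.
\item Every representation is isomorphic to $I^t\oplus\Sigma M$ for some $t\geq0$ and some spanned $M$.
\item If $M$ is absolutely stable and $\langle M,M\rangle<0$, then $M$ is spanned and $\Sigma M$ is absolutely stable.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both spaces consist of the linear maps $M_y\to N_y$ that carry $\ker\ev_M$ into $\ker\ev_N$. For (2), split off the common kernel of the maps of the given representation $N$. Then take $M_y=N_x$, and let $M_x$ be the cokernel of $N_y\to N_x^m$.

For (3), work over $\overline F$ and let $M$ have dimension $(x,y)$. If $M$ were not spanned, $M_y$ would generate a destabilizing subrepresentation. Let $N\subseteq\Sigma M$ have $0\neq N_x\neq M_y$. Stability of $M$ gives
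$$
\dim N_y\leq m\dim N_x-\dim\ev_M(N_x^m)<\frac{my-x}{y}\dim N_x,
$$
as required. The cases $N_x=0$ and $N_x=M_y$ are trivial.
\end{proof}

Suppose that $(p,q,m)$ is admissible, $p\leq q$ and $\Delta\neq0$. Put
$$
n_0=q,\quad n_1=p,\quad n_{i+1}=mn_i-n_{i-1},\quad \alpha_i=(n_{i+1},n_i).
$$
Then $\sigma^i\alpha_i=\alpha$, $\langle I,\alpha_i\rangle=-n_{i+2}$ and $n_in_{i+2}=n_{i+1}^2+\Delta$. Let $U_{-1}=0$, $U_0=1$ and $U_{i+1}=mU_i-U_{i-1}$. The second entry of $\sigma^i(x,y)$ is $U_iy-U_{i-1}x$.

For $m\geq3$, call a positive vector $(x,y)$ {\em reduced} if $x/y$ and $y/x$ are at most $m/2$. Then
\begin{equation}\label{eq:reduced}
\tfrac56xy\leq mxy-x^2-y^2\leq mxy.
\end{equation}

\begin{lemma}\label{lem:seq}
There is $j\leq2q$ such that $n_0,\dots,n_j>0$, $U_0\leq\dots\leq U_j$, and $0\leq n_{i+2}<n_i$ for $i<j$, and such that:
\begin{enumerate}
\item if $\Delta>0$, then $\alpha_j$ is reduced and $U_j\leq4q/n_j$;
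\item if $\Delta=-d^2$, then $\alpha_j=(0,d)$, $U_{j-1}=p/d$ and $mp<2q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta>0$, then $m\geq3$ and all $n_i$ are positive. Take the first $j$ with $n_{j+2}\geq n_j$. Then $n_j\leq mn_{j+1}/2$. Also $n_{j+1}\leq mn_j/2$, because $n_{j+1}<n_{j-1}$ if $j>0$, and $p\leq q$ if $j=0$. Since $U_i\geq(m-1)U_{i-1}$, we get $q=U_jn_j-U_{j-1}n_{j+1}\geq U_jn_j/4$.

If $\Delta=-d^2$, all $n_i$ are multiples of $d$, so $0<n_{i+1}\leq n_i$ implies $0\leq n_{i+2}<n_{i+1}$. Thus we reach $n_{j+1}=0$, and then $n_j=d$ and $p=U_{j-1}d$. Moreover $mp=q+n_2<2q$. The $U_i$ increase if $m\geq2$, and $j=1$ if $m=1$.
\end{proof}

In particular, no value occurs more than twice among $n_0,\dots,n_{j+1}$.

For $V$ of dimension $\alpha$, put $V^{(0)}=V$. If $i<j$ and $V^{(i)}$ is defined and does not contain $I$, let $V^{(i+1)}$ be the spanned representation with $\Sigma V^{(i+1)}\cong V^{(i)}$. It has dimension $\alpha_{i+1}$.

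Write $\langle T,\beta\rangle^*$ for the maximum of $\langle Q,\beta\rangle$ over all quotients $Q$ of $T$, including $0$.

\begin{lemma}\label{lem:prop}
Let $i\leq j$ and suppose $\langle T,\alpha_i\rangle^*<\min(n_1,\dots,n_{i+1})$. Then $T,\Sigma T,\dots,\Sigma^iT$ are spanned, and
$$
\langle\Sigma^iT,\alpha\rangle=\langle T,\alpha_i\rangle,\qquad
\langle\Sigma^iT,\alpha\rangle^*\leq\langle T,\alpha_i\rangle^*,\qquad
\dim(\Sigma^iT)_y\leq U_i\dim T_y.
$$
\end{lemma}

\begin{proof}
As $\langle(1,0),\alpha_i\rangle=n_{i+1}$, the representation $T$ has no quotient of dimension $(1,0)$. So it is spanned. Let $i>0$, and write a quotient of $\Sigma T$ as $I^t\oplus\Sigma Q$ with $Q$ spanned. The surjection $\Sigma T\to\Sigma Q$ comes from a morphism $T\to Q$, which is onto at $y$ and hence onto. Since $\langle I,\alpha_{i-1}\rangle\leq0$, we get $\langle\Sigma T,\alpha_{i-1}\rangle^*\leq\langle T,\alpha_i\rangle^*$. Induction on $i$ and Lemma~\ref{lem:refl}(1) finish the proof.
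\end{proof}

\section{Random representations over finite fields}\label{sec:finite}
In Sections~\ref{sec:finite}--\ref{sec:stab}, $\ell$ is a prime and $F=\F_\ell$. We write $\inj(T,V)$ for the number of injective morphisms $T\to V$, and $\ee(x)=e^{2\pi ix}$.

\subsection{Uniform entries}
We have $|\GL_n(F)|=\pi_n\ell^{n^2}$, where $\pi_n=\prod_{i=1}^n(1-\ell^{-i})\geq\max(1/4,1-2/\ell)$. Hence $F^n$ has at most $4\ell^{k(n-k)}$ subspaces of dimension $k$, and at most $4\ell^{n^2(1-1/k)}$ structures of a vector space over $\F_{\ell^k}$. Counting linear conditions, we see that a uniformly random $V$ of dimension $\gamma$ satisfies
\begin{align}
\PP(V\text{ has a subrepresentation of dimension }\beta)&\leq16\,\ell^{\langle\beta,\gamma-\beta\rangle},\label{eq:sub}\\
\PP(\End V\text{ contains }\F_{\ell^k})&\leq16\,\ell^{(1-1/k)\langle\gamma,\gamma\rangle},\label{eq:field}\\
\EE\inj(T,V)&\leq\ell^{\langle T,\gamma\rangle}.\label{eq:inj}
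\end{align}
For $\gamma=(w,s)$ and $\beta=(vw,us)$, expanding gives
\begin{equation}\label{eq:euler}
\langle\beta,\gamma-\beta\rangle=(v-u)\big(s^2u+w^2(1-v)\big)+u(1-v)\langle\gamma,\gamma\rangle.
\end{equation}

\begin{lemma}\label{lem:uniform}
If $\Delta>0$, a uniformly random $V$ is typical with probability at least $1-C_0/\ell$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
First let $\alpha$ be reduced. A destabilizing dimension vector $\beta=(x,y)$ has $y\geq1$ and $x<p$. By \eqref{eq:reduced} and \eqref{eq:euler}, the integer $\langle\beta,\alpha-\beta\rangle$ is at most $-\frac56y(p-x)$. So $V$ is stable except with probability $16\sum_{n\geq1}n\ell^{-\lceil5n/6\rceil}=O(1/\ell)$. The endomorphism ring of a stable $V$ is a field whose degree divides $d$. If $d\geq2$, then \eqref{eq:field} and $\Delta\geq d^2$ bound the probability of a proper extension by $16d\ell^{-d^2/2}=O(1/\ell)$.

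In general, transpose so that $p\leq q$. The probability of being typical is $\pi_p\pi_q\ell^{-\Delta}/(\ell-1)$ times the number of absolutely stable isomorphism classes. By Lemma~\ref{lem:refl}, this number is at least as large for $\alpha$ as for $\alpha_j$. So passing from $\alpha_j$ to $\alpha$ costs at most a factor $\pi_p\pi_q\geq1-4/\ell$.
\end{proof}

\subsection{Balanced entries}
A random array over $F$ is {\em $\epsilon$-balanced} if its entries are independent and none takes any value with probability more than $\rho:=1-\epsilon$. The entries need not be identically distributed. Write $\rho=\ell^{-\kappa}$, with $0<\kappa\leq1$. We use three standard facts.
\begin{itemize}
\item A balanced array satisfies $k$ independent affine equations with probability at most $\rho^k$ (Odlyzko \cite{Odlyzko}). To see this, condition on all entries except $k$ pivots.
\item The non-trivial Fourier coefficients of each entry have modulus at most some $\theta=\theta(\epsilon,\ell)<1$.
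\item There is $\delta=\delta(\epsilon,\ell)>0$ such that, for all $n$, at most $\rho^{-n/4}$ vectors in $F^n$ have at most $\delta n$ non-zero entries. We call these vectors {\em sparse}.
\end{itemize}

The next result extends \eqref{eq:inj} to balanced entries, provided $T$ is small.

\begin{proposition}\label{prop:transfer}
There is $c_0=c_0(\epsilon,\ell)>0$ with the following property. Let $V$ be $\epsilon$-balanced of dimension $\alpha=(p,q)$, where $q\geq1/c_0$ and $mp\leq q^2$. If $T$ is spanned and $\dim T_y\leq c_0q$, then
$$
\EE\inj(T,V)\leq\ell^{\langle T,\alpha\rangle}+e^{-c_0q}\,\ell^{\kappa\langle T,\alpha\rangle+(1-\kappa)\langle T,\alpha\rangle^*}.
$$
\end{proposition}

\begin{proof}
Let $s=\dim T_y$ and $N=\ker\ev_T$, so that $\langle T,\alpha\rangle=qs-p\dim N$. An injective morphism is determined by an injective linear map $\phi\colon T_y\to F^q$ such that
\begin{equation}\label{eq:rel}
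\textstyle\sum_iV_i\phi(t_i)=0\quad\text{for all }(t_1,\dots,t_m)\in N.
\end{equation}
Fix an injective $\phi$. Let $L\subseteq T_y$ be the span of the vectors with sparse image, and put $k=\dim L$ and $N_L=N\cap L^m$.

Let $z$ be a row of some $V_i$. For $f\in T_y^*$, we apply Fourier inversion and separate the frequencies in $L$ from the others. This gives
$$
\PP(z\phi=f)\leq\ell^{k-s}\,\PP(z\phi|_L=f|_L)+\theta^{\delta q}.
$$
Put $\eta=\ell^s\theta^{\delta q}$. The right side equals $(1+\eta)\PP(z'\phi+w=f)$. Here $z'$ is $z$ with probability $1/(1+\eta)$ and is uniform otherwise, and $w$ is an independent uniform element of $L^\perp$.

Condition \eqref{eq:rel} says that, for each of the $p$ row indices, a tuple $(z_i\phi)_{i\leq m}$ annihilates $N$. The modified tuple $(z_i'\phi+w_i)_{i\leq m}$ annihilates $N_L$ with probability at most $\rho^{\dim N_L}$, by Odlyzko's bound applied after conditioning on which rows were replaced. Given this, the $w_i$ make the induced functional on $N/N_L$ uniform. Hence \eqref{eq:rel} has probability at most
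$$
(1+\eta)^{mp}\rho^{p\dim N_L}\ell^{-p\dim(N/N_L)}.
$$

We can specify $\phi$ by a basis of $L$ with sparse images, those images, and the images of a basis of a fixed complement. There are at most $\ell^{sk}$, $\rho^{-qk/2}$ and $\ell^{q(s-k)}$ choices, respectively. The quotient $Q$ of $T$ by the subrepresentation generated by $L$ satisfies
$$
\langle Q,\alpha\rangle=q(s-k)-p\dim(N/N_L),\qquad p\dim N_L=qk+\langle Q,\alpha\rangle-\langle T,\alpha\rangle.
$$
Substituting, and using $\rho=\ell^{-\kappa}$ and $\langle Q,\alpha\rangle\leq\langle T,\alpha\rangle^*$, we obtain
$$
\EE\inj(T,V)\leq(1+\eta)^{mp}\Big(\ell^{\langle T,\alpha\rangle}+\sum_{k\geq1}(\ell^s\rho^{q/2})^k\,\ell^{\kappa\langle T,\alpha\rangle+(1-\kappa)\langle T,\alpha\rangle^*}\Big).
$$
For small $c_0$, both $mp\eta$ and $\ell^s\rho^{q/2}$ are exponentially small in $q$. Since $\langle T,\alpha\rangle\leq\langle T,\alpha\rangle^*$, the result follows after decreasing $c_0$.
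\end{proof}

\begin{corollary}\label{cor:descent}
In the setting of Lemma~\ref{lem:seq}, let $V$ be as in Proposition~\ref{prop:transfer}, and suppose $U_{j-1}\leq c_0q$. Then
$$
\PP(V^{(j)}\text{ is undefined})\leq\frac{4\ell^{-\min(n_j,n_{j+1})}+2qe^{-c_0q}}{\ell-1}.
$$
\end{corollary}

\begin{proof}
For $i<j$ we have $\langle I,\alpha_i\rangle^*=0$, so Lemma~\ref{lem:prop} applies to $I$. If $V^{(i)}$ contains $I$, then $\inj(\Sigma^iI,V)\geq\ell-1$. On the other hand, $\EE\inj(\Sigma^iI,V)\leq\ell^{-n_{i+2}}+e^{-c_0q}$. Apply Markov's inequality and sum over $i<j$.
\end{proof}

\section{Test representations}\label{sec:tests}
Fix $m\geq3$, $\ell$ and $\kappa\in(0,1]$. In this section, $c>0$ and all implied constants depend only on these, and $c$ may decrease from line to line. Let $\beta=(p,q)$ be reduced, with $p$ sufficiently large. We abbreviate $a(M)=\langle M,\beta\rangle$. Thus $a(x,y)=xp-yr$, where $r=mp-q\asymp p$.

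\begin{proposition}\label{prop:tests}
There are an integer $h$ with $|h|\leq2p^{0.7}$, and a non-empty finite family $\mathcal T$ of representations $T$ with $a(T)=h$ and $\dim T_y\leq2p^{0.9}$, such that the following hold.
\begin{enumerate}
\item For $T\in\mathcal T$, we have $\sum_S\ell^{\kappa a(T^2/S)}\leq e^{-cp}$. The sum runs over the subrepresentations $S$ of $T^2=T\otimes F^2$ that are not of the form $T\otimes L$ with $L\subseteq F^2$.
\item For $W$ of dimension $\beta$, let $\Theta(W)$ be the average of $|\Hom(T,W)|^2$ over $T\in\mathcal T$. Put $\Lambda=1+(\ell+1)\ell^h+\ell^{2h}$. Then $\Theta(W)\geq\Lambda-e^{-cp}$. If $W$ is not absolutely stable, then
$$
\Theta(W)\geq\Lambda-e^{-cp}+\tfrac14\ell^{-2|h|}.
$$
\end{enumerate}
\end{proposition}

\subsection{Construction}
By Dirichlet's theorem, there is an integer vector $(w_0,s_0)$ with $1\leq s_0\leq p^{0.9}$ and $|a(w_0,s_0)|\leq p^{0.1}$. Multiply it by $\lceil p^{0.6}/s_0\rceil$. We get a vector $\gamma=(w,s)$ such that $p^{0.6}\leq s\leq2p^{0.9}$, and $h:=a(\gamma)$ satisfies $|h|\leq2p^{0.7}$.

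Write $\gamma=\gamma_1+\gamma_2$ with $\gamma_i=(w_i,s_i)$, where $s_1=\lfloor s/2\rfloor$ and $w_1$ is chosen so that $h_1:=a(\gamma_1)$ lies in $[p,2p)$. Then $h_2:=-a(\gamma_2)=h_1-h\asymp p$, and $\gamma_i=\frac{s}{2p}(r,p)+O(1)$. Since $\sigma(r,p)=\beta$, the estimate \eqref{eq:reduced} gives
\begin{equation}\label{eq:neg}
-\langle\gamma_i,\gamma_k\rangle\asymp s^2\qquad(i,k\in\{1,2\}).
\end{equation}

Call a subrepresentation $S\subseteq E$ {\em small} if $|S|\leq|E/S|$, and {\em large} otherwise. Put $\|S\|=\min(|S|,|E/S|)$.

\begin{lemma}\label{lem:expander}
There are representations $E_1,E_2$ of dimensions $\gamma_1,\gamma_2$, with $\End E_i=F$ and $\Hom(E_1,E_2)=\Hom(E_2,E_1)=0$, such that every $S\subseteq E_i$ satisfies
\begin{equation}\label{eq:expand}
a(S)\geq cp\|S\|\ \text{ if $S$ is small},\qquad a(E_i/S)\leq-cp\|S\|\ \text{ if $S$ is large}.
\end{equation}
\end{lemma}

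\begin{proof}
We show that independent uniform $E_1,E_2$ work with probability $1-o(1)$. By \eqref{eq:sub} and a union bound over $O(s^2)$ dimension vectors, we may assume that $\langle S,E_i/S\rangle\geq-\sqrt s$ for all $S\subseteq E_i$.

Let $S$ have dimension $(vw_i,us_i)$, and put $z=v-u$ and $t=\min(u,1-v)$. We claim that $z\geq ct$. This is clear if $t=0$ or $z\geq1/2$. Otherwise $t\geq c/s$ and $u(1-v)\geq t/4$. Then \eqref{eq:euler} and \eqref{eq:neg} give $z(s_i^2u+w_i^2(1-v))\geq cs^2t-\sqrt s$, which proves the claim.

Now $|S|=O(s(u+z))$ and $|E_i/S|=O(s(1-v+z))$. Hence $z\geq c\|S\|/s$. The identities
$$
a(S)=zw_ip+u\,a(E_i),\qquad a(E_i/S)=-zw_ip+(1-u)a(E_i)
$$
imply \eqref{eq:expand}, because their last terms are $O(p|S|/s)$ and $O(p|E_i/S|/s)$, respectively. We also see that $E_i$ is stable. So $\End E_i$ is a field, and it equals $F$ with probability $1-o(1)$ by \eqref{eq:field}.

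Let $\{E,E'\}=\{E_1,E_2\}$, and consider a non-zero morphism $E'\to E$ with kernel $N$ and image $M$. By \eqref{eq:expand} for $E$, we have $a(M)\geq-O(p)$. If $N$ is large, then $a(M)\leq-cp|M|$, so $|M|=O(1)$. But then $M$ is small in $E$ and $a(M)>0$, a contradiction. So $N$ is small, and $a(M)\leq O(p)-cp|N|$ forces $|N|=O(1)$. Given $E'$, there are $\ell^{O(s)}$ such $N$. By \eqref{eq:inj} and \eqref{eq:neg}, each $E'/N$ embeds in $E$ with probability at most $\ell^{-cs^2}$.
\end{proof}

Fix such $E_1,E_2$. Each $\xi\in\Ext(E_2,E_1)$ gives an extension $0\to E_1\to T_\xi\to E_2\to0$. For $S\subseteq T_\xi$, let $S_1=S\cap E_1$, let $S_2$ be the image of $S$ in $E_2$, and put $\nu(S)=\|S_1\|+\|S_2\|$. Call $\xi$ {\em bad} if some $S$ has $|S_1|\leq\sqrt s$ and $|E_2/S_2|\leq\sqrt s$, and {\em good} otherwise.

In the bad case, $\xi$ lies in the kernel of the surjection $\Ext(E_2,E_1)\to\Ext(S_2,E_1/S_1)$. The target has dimension at least $cs^2$ by \eqref{eq:neg}, and there are $\ell^{O(s^{3/2})}$ choices of $(S_1,S_2)$. So the fraction of bad $\xi$ is at most $\ell^{-cs^2}$. We let $\mathcal T$ be the family of the $T_\xi$, indexed by the good $\xi$.

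\subsection{Proof of Proposition~\ref{prop:tests}(1)}
Let $T\in\mathcal T$. The extension does not split, so Lemma~\ref{lem:expander} gives $\End T=F$. We claim that
\begin{equation}\label{eq:gap}
a(T/S)\leq-cp(1+\nu(S))\qquad\text{for }0\neq S\subsetneq T.
\end{equation}
By \eqref{eq:expand}, $a(T/S)\leq b-cp\nu(S)$, where $b$ is the sum of the $a(E_i)$ for which $S_i$ is small. If $b=h_1$, then $\nu(S)>\sqrt s$ because $\xi$ is good, and the claim follows. Otherwise $b\leq|h|=o(p)$, which suffices when $\nu(S)\geq1$. The only remaining case is $S=E_1$, where $b=-h_2$.

Filter $T^2$ with successive factors $E_1,E_2,E_1,E_2$. A subrepresentation $S\subseteq T^2$ induces a subrepresentation of each factor. Let $\nu$ be the sum of their four values of $\|\cdot\|$. Suppose that $S\cap(T\oplus0)$ and the second projection of $S$ both lie in $\{0,T\}$. Then $S$ has the form $T\otimes L$, since $\End T=F$. For every other $S$, \eqref{eq:gap} and $|h|=o(p)$ give $a(T^2/S)\leq-cp(1+\nu)$.

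As $s=o(p)$, it remains to show that at most $\ell^{O(s(1+\nu))}$ subrepresentations have a given $\nu$. This bound holds for the choices of the four induced pieces. Once they are fixed, the number of $S$ is at most a product of six numbers $|\Hom(N',E/N)|$, where $N\subseteq E$ and $N'\subseteq E'$ are two of the pieces. If $N'$ is small or $N$ is large, then $\hom(N',E/N)=O(s\nu)$ trivially. Otherwise
$$
\hom(N',E/N)\leq\hom(E',E)+\ext(E',N)+\ext(E'/N',E/N)\leq1+O(s\nu).
$$
This proves (1).\qed

\subsection{Proof of Proposition~\ref{prop:tests}(2)}
Put $A=\Hom(E_1,W)$ and $B=\Ext(E_2,W)^*$. Then $\dim A\geq h_1$ and $\dim B=h_2+\hom(E_2,W)$. We have an exact sequence
\begin{equation}\label{eq:les}
0\to\Hom(E_2,W)\to\Hom(T_\xi,W)\to A\xrightarrow{\ \phi\mapsto\phi_*\xi\ }\Ext(E_2,W).
\end{equation}
It shows that $|\Hom(T_\xi,W)|=\ell^{-h_2}\sum_{\phi\in A,\,\psi\in B}\ee(\psi(\phi_*\xi)/\ell)$. So the average of $|\Hom(T_\xi,W)|^2$ over {\em all} $\xi$ is $\ell^{-2h_2}$ times the number of solutions $(\phi,\psi,\phi',\psi')\in(A\times B)^2$ of
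$$
\psi\circ\phi_*+\psi'\circ\phi'_*=0.
$$
Call a solution {\em trivial} if $\phi\otimes\psi+\phi'\otimes\psi'=0$ in $A\otimes B$. Sorting by the rank of $(\phi,\phi')$, we find that the number of trivial solutions is
$$
|B|^2+(\ell+1)(|A|-1)|B|+(|A|-1)(|A|-\ell)\geq\ell^{2h_2}(\Lambda-e^{-cp}).
$$
If $W$ is not absolutely stable, we exhibit at least $\frac14\ell^{2h_2-2|h|}$ further solutions.

Suppose first that $W$ has a proper non-zero subrepresentation $W'$ of dimension $(tp,y)$ with $y\geq tq$. Then $t<1$, and $y>0$. Put $A'=\Hom(E_1,W')\subseteq A$ and $B'=\Ext(E_2,W/W')^*\subseteq B$. The Euler form gives
$$
\dim A'\geq th_1+s_1(y-tq)>0,\qquad\dim B'\geq(1-t)h_2+s_2(y-tq)>0.
$$
Every element of $(A'\times B')^2$ is a solution. At least a fraction $(1-\ell^{-1})(1-\ell^{-2})>1/4$ of them are non-trivial, as one sees from a single coordinate of $A'\otimes B'$. Since $th_1+(1-t)h_2\geq h_2-|h|$, there are enough.

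Suppose next that $W$ is stable, and that the field $\End W$ contains an element $\lambda\notin F$. For all non-zero $\phi\in A$ and $\psi\in B$, the quadruple $(\lambda\phi,\psi,\phi,-\psi\circ\lambda_*)$ is a solution. It is non-trivial because $\phi$ and $\lambda\phi$ are independent over $F$. This gives at least $\frac14\ell^{h_1+h_2}$ solutions, again enough.

Finally, we discard the bad $\xi$. We may assume $\Theta(W)\leq\ell^p$, as otherwise there is nothing to prove. Then $\hom(T_\xi,W)\leq p$ for some $\xi$. By \eqref{eq:les}, the numbers $\hom(E_2,W)$, $\dim B$ and $\dim A$ are $O(p)$, and so $\hom(T_\xi,W)=O(p)$ for every $\xi$. The bad $\xi$ therefore contribute at most $\ell^{O(p)-cs^2}\leq e^{-p}$ to the average over all $\xi$, since $s^2\geq p^{1.2}$.\qed

\section{Stability over finite fields}\label{sec:stab}
In this section $V$ is $\epsilon$-balanced of dimension $(p,q)$, and $(p,q,m)$ is admissible. Transposition preserves typicality, so we assume $p\leq q$.

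\begin{theorem}\label{theo:exp}
If $\Delta>0$, then $\PP(V\text{ is not typical})\leq Ce^{-c\sqrt\Delta}$, where $C,c>0$ depend only on $m,\ell,\epsilon$.
\end{theorem}

\begin{proof}
We may assume that $n:=\sqrt\Delta$ is large. By \eqref{eq:reduced}, $n_j$ and $n_{j+1}$ are comparable to $n$, and they are at most $q$. By Lemma~\ref{lem:seq}(1) and Corollary~\ref{cor:descent}, the event $\mathcal G$ that $W=V^{(j)}$ is defined has probability at least $1-e^{-cn}$.

Apply Proposition~\ref{prop:tests} to $\beta=\alpha_j$. Let $T\in\mathcal T$, and let $Q$ be a quotient of $T^2$. Part (1) shows that $\langle Q,\alpha_j\rangle^*\leq2|h|=o(n)$. So Lemma~\ref{lem:prop} applies, and $\dim(\Sigma^jQ)_y=O(qn^{-0.1})\leq c_0q$. On $\mathcal G$ we have $\inj(Q,W)\leq\inj(\Sigma^jQ,V)$, by Lemma~\ref{lem:refl}. Proposition~\ref{prop:transfer} now gives
$$
\EE[1_{\mathcal G}\inj(Q,W)]\leq\ell^{a(Q)}+e^{-c_0q}\ell^{\kappa a(Q)+2|h|}.
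$$
We have $|\Hom(T,W)|^2=\sum_{S\subseteq T^2}\inj(T^2/S,W)$. For the $\ell+3$ subrepresentations $T\otimes L$, the terms $\ell^{a(T^2/S)}$ add up to $\Lambda$. Part (1) controls the others. Hence $\EE[1_{\mathcal G}\Theta(W)]\leq\Lambda+e^{-cn}$. Comparing with part (2), we get
$$
\tfrac14\ell^{-2|h|}\,\PP(\mathcal G,\ W\text{ is not absolutely stable})\leq(\Lambda+2)e^{-cn}.
$$
Both $\Lambda$ and $\ell^{2|h|}$ are $e^{o(n)}$. If $W$ is absolutely stable, then so is $V\cong\Sigma^jW$.
\end{proof}

\begin{theorem}\label{theo:finite}
There is an absolute constant $C_1$ such that $\PP(V\text{ is not typical})\leq C_1/\ell$ whenever $m+|\Delta|$ is sufficiently large in terms of $\ell$ and $\epsilon$.
\end{theorem}

\begin{proof}
The case $\Delta=0$ does not occur, as it forces $m=2$. Let $L$ be an integer that is large in terms of $\ell$ and $\epsilon$.

\smallskip\noindent{\bf Case 1: $\Delta=-d^2$.} Here $md$ is large. By Lemma~\ref{lem:seq}(2), $q>md/2$ is large and $U_{j-1}<2q/(md)\leq c_0q$. By Corollary~\ref{cor:descent}, $V^{(j)}$ is defined except with probability $O(1/\ell)$. When it is, $\End V\cong\End(I^d)$ has dimension $d^2$.

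\smallskip\noindent{\bf Case 2: $\Delta>0$ and $q<Lp$.} Put $m_0=L+2$. If $m\leq m_0$, then $\Delta$ is large and Theorem~\ref{theo:exp} applies. If $m>m_0$ and $pq$ is large, apply that theorem to the first $m_0$ matrices, for which $\Delta\geq pq$. This suffices, since adding matrices preserves absolute stability. If $pq$ is bounded, then $m$ is large. The $V_i$ span $\Mat_{p,q}$ except with probability $\ell^{pq}\rho^m$, and a spanning tuple is absolutely stable.

\smallskip\noindent{\bf Case 3: $\Delta>0$ and $q\geq Lp$.} Discarding matrices, we may assume $m\leq\lceil q/p\rceil+1$, and we still have $\Delta>0$. Then $r=mp-q\leq2q/L$. Stack the $V_i$ into an $mp\times q$ matrix, and let $D\subseteq F^{mp}$ be its left kernel. So $\dim D\geq r$. The probability that $D$ contains a non-zero sparse vector is at most $\rho^{q-mp/4}\leq1/\ell$.

Let $D_0$ be a fixed subspace of dimension $k\leq r+1$ with no non-zero sparse vector. For large $L$, Fourier inversion gives
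$$
\PP(D_0\subseteq D)\leq(\ell^{-k}+\theta^{\delta q})^q\leq3\ell^{-kq}.
$$
There are at most $4\ell^{(r+1)(q-1)}$ subspaces of dimension $r+1$, so these contribute at most $12/\ell$. If $\dim D=r$, then $D$ determines $V$ up to isomorphism. For uniform entries, each $D_0$ of dimension $r$ equals $D$ with probability $\pi_q\ell^{-rq}\geq\frac14\ell^{-rq}$. By Lemma~\ref{lem:uniform}, those $D_0$ for which $V$ is not typical contribute at most $12C_0/\ell$.
\end{proof}

\section{Polynomial equations modulo prime powers}\label{sec:powers}
Fix a prime $\ell$ and an integer $k\geq1$, and put $R=\Z/\ell^k\Z$. A set of matrices over $R$ is {\em locally algebraic} if, within each residue class modulo $\ell$, it is the common zero set of some polynomials over $R$. There is no restriction on their number or degree. This section proves the following result, which does not involve quivers.

\begin{theorem}\label{theo:powers}
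Fix $\tau\in(1/2,1]$, and let $N/2\leq q\leq N$. Let $X\in\Mat_{N,q}(R)$ have independent entries, each of which satisfies $\sum_{a=0}^{\ell-1}\PP(X_{ij}\equiv a\bmod\ell)^2\leq\ell^{-\tau}$. Let $\mathcal Z\subseteq\Mat_{N,q}(R)$ be locally algebraic and invariant under right multiplication by $\GL_q(R)$. Then
$$
\PP(X\in\mathcal Z)=|\mathcal Z|/|R|^{Nq}+o(1)
$$
as $N\to\infty$, uniformly in $q$, $\mathcal Z$ and the distributions.
\end{theorem}

The starting point is that every polynomial over $R$ has degree less than $k$ on a residue class.

\subsection{Polynomial phases}
Let $G$ be a finite abelian group. A function $\Phi\colon G\to\C$ of modulus one is a {\em phase of degree $0$} if it is constant. It is a {\em phase of degree at most $n$} if, for every $D\in G$, the function $Z\mapsto\Phi(Z)\overline{\Phi(Z+D)}$ is a phase of degree at most $n-1$. Write $[\Phi]$ for the average of $\Phi$ over $G$. A random $Z\in G$ {\em $\eta$-fools degree $n$} if $|\EE\Phi(Z)-[\Phi]|\leq\eta$ for all phases of degree at most $n$.

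The next lemma and its proof are Viola's \cite{Viola}, written for arbitrary $G$.

\begin{lemma}\label{lem:viola}
\begin{enumerate}
\item Suppose that $Z$ $\eta$-fools degree $n-1$. If $\Phi$ has degree at most $n$ and $|\EE\Phi(Z)|^2\leq|[\Phi]|^2+\eta$, then $|\EE\Phi(Z)-[\Phi]|\leq3\sqrt\eta$.
\item Let $Z$ be a sum of $J$ independent random elements whose non-trivial Fourier coefficients have modulus at most $1/2$. If $J$ is large in terms of $n$ and $\eta$, then $Z$ $\eta$-fools degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi(Z)\overline{[\Phi]}$ is the average over $D$ of $\Phi(Z)\overline{\Phi(Z+D)}$. Hence $|\EE\Phi(Z)-[\Phi]|\cdot|[\Phi]|\leq\eta$. This proves (1) if $|[\Phi]|\geq\sqrt\eta$. Otherwise $|\EE\Phi(Z)|\leq\sqrt{2\eta}$, and (1) follows again.

For (2), we use induction on $n$. Split the sum into halves, $Z=Z_1+Z_2$, and let $Z_2'$ be an independent copy of $Z_2$. By Cauchy--Schwarz, $|\EE\Phi(Z)|^2\leq\EE\,\Phi(Z_1+Z_2)\overline{\Phi(Z_1+Z_2')}$. By induction, replacing $Z_1$ by a uniform element changes this by $o(1)$ as $J\to\infty$. The result is $\sum_\chi|\widehat\Phi(\chi)|^2|\EE\chi(Z_2)|^2\leq|[\Phi]|^2+o(1)$. Now apply (1).
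\end{proof}

We need a version in which the independent pieces are the values of a linear map on a random basis.

\begin{lemma}\label{lem:basis}
Let $A$ be a finite $R$-module, and let $H=R^M$. For $1\leq i\leq M$ and $h\in H$, let $\nu_{i,h}$ be a distribution on $A$. Assume that for every basis $h_1,\dots,h_M$ of $H$ and every non-trivial character $\chi$ of $A$, at most $t_0$ indices $i$ have $|\widehat\nu_{i,h_i}(\chi)|>1/2$.

Choose a uniformly random basis, then independent $z_i\sim\nu_{i,h_i}$, and define $Z\in\Hom(H,A)$ by $Zh_i=z_i$. If $M$ is large in terms of $R,t_0,n,\eta$, then $Z$ $\eta$-fools degree $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\Phi$ have degree at most $n$. By Lemma~\ref{lem:viola}(1), it suffices to show that for each fixed $t>t_0$, as $M\to\infty$,
\begin{equation}\label{eq:goal}
|\EE\Phi(Z)|^2\leq|[\Phi]|^2+(3/4)^{t-t_0}+o(1).
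\end{equation}

Write $\mathbf h=(h_1,\dots,h_t)$ and $z=(z_1,\dots,z_t)$. Obtain $Z'$ from $Z$ by replacing $z$ with a conditionally independent copy $z'$. By Cauchy--Schwarz, $|\EE\Phi(Z)|^2\leq\EE\,\Phi(Z)\overline{\Phi(Z')}$. Condition on $\mathbf h$, $z$, $z'$ and the span $H'$ of $h_{t+1},\dots,h_M$. This fixes $Z'-Z$, so the integrand is a phase of degree at most $n-1$ in $Z|_{H'}$. The map $Z|_{H'}$ satisfies the hypotheses of the lemma, with $M-t$ in place of $M$. By induction, we may replace it by a uniform map at a cost of $o(1)$.

After this replacement, condition only on $\mathbf h$, and fix a complement $H_0\cong R^{M-t}$ to its span. Let $\Phi_z(U)$ be the value of $\Phi$ at the map that sends $\mathbf h$ to $z$ and restricts to $U$ on $H_0$. The module $H'$ is a uniformly random complement, so it is the graph of a uniformly random linear map on $H_0$. Our expectation is therefore
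$$
\EE\,\Phi_z(U)\,\overline{\Phi_{z'}\big(U+\textstyle\sum_{i\leq t}(z_i'-z_i)\otimes\omega_i\big)},
$$
where $U\in A^{M-t}$ and $\omega_i\in H_0^*$ are uniform and independent of each other and of $z,z'$. Expanding in the characters $\Xi=(\chi_1,\dots,\chi_{M-t})$ of $A^{M-t}$, we obtain
$$
\sum_\Xi\EE\Big[\widehat\Phi_z(\Xi)\overline{\widehat\Phi_{z'}(\Xi)}\cdot1\{\chi_l(z_i)=\chi_l(z_i')\text{ for all }i,l\}\Big].
$$
A variable of modulus one whose mean has modulus at most $1/2$ takes no value with probability above $3/4$. So if $\Xi$ is non-trivial and $z$ is fixed, the indicator has mean at most $(3/4)^{t-t_0}$. By the inequality $|ab|\leq(|a|^2+|b|^2)/2$, symmetry and Parseval, the non-trivial $\Xi$ contribute at most $(3/4)^{t-t_0}$ in total.

The trivial character contributes $|\EE_z[\Phi_z]|^2$. This is at most $|[\Phi]|^2+4\varepsilon(\mathbf h)$, where $\varepsilon(\mathbf h)=\max_z|[\Phi_z]-[\Phi]|$. To prove \eqref{eq:goal}, it remains to show that $\EE\,\varepsilon(\mathbf h)\to0$.

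Cut a basis of $H$ into $L=\lfloor M/t\rfloor$ disjoint $t$-tuples $\mathbf h^1,\dots,\mathbf h^L$. For a uniform basis, each of them is distributed like $\mathbf h$. So it suffices to bound the average of the $\varepsilon(\mathbf h^g)$ for a fixed basis. Choose one map $Z_0$ whose values on each $\mathbf h^g$ attain the maximum defining $\varepsilon(\mathbf h^g)$.

Let $D=\sum_{b=1}^Ja_b\otimes\omega_b$, with $a_b\in A$ and $\omega_b\in H^*$ independent and uniform. A non-trivial Fourier coefficient of a summand is the probability that $\omega_b$ lies in a proper subgroup, so it is at most $1/2$. Let $\mathcal E_g$ be the event that all $\omega_b$ vanish on $\mathbf h^g$. Given $\mathcal E_g$, the map $D$ is a sum of the same kind in the group of maps vanishing on $\mathbf h^g$. Given $\eta'>0$, Lemma~\ref{lem:viola}(2) therefore provides $J=J(n,\eta')$ such that
$$
\varepsilon(\mathbf h^g)\leq2\eta'+\big|\EE[\Phi(Z_0+D)\mid\mathcal E_g]-\EE\Phi(Z_0+D)\big|.
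$$
The events $\mathcal E_g$ are independent, each of probability $|R|^{-tJ}$. By Bessel's inequality, the squares of the last terms have sum at most $|R|^{tJ}$. The average of the $\varepsilon(\mathbf h^g)$ is thus at most $2\eta'+(|R|^{tJ}/L)^{1/2}$. Let $M\to\infty$, and then $\eta'\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:powers}}
Modulo $\ell$, the entries are balanced with $\rho=\ell^{-\tau/2}$. Fix the corresponding $\delta$. By compactness, there is $\theta<1$ bounding the non-trivial Fourier coefficients of all entries on the group $R$.

Divide the columns into $B$ blocks of nearly equal size, where $B$ is a large constant. Uniform entries satisfy the hypothesis of the theorem. So it suffices to show that replacing one block by uniform columns changes $\PP(X\in\mathcal Z)$ by $o(1)$. Let this block consist of $M\asymp N/B$ columns, which we call {\em free}. The constants $c,\delta'>0$ below do not depend on $B$.

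\smallskip\noindent{\bf Step 1: the other columns.} Let $D\subseteq\F_\ell^N$ be the left kernel modulo $\ell$ of the other $q-M$ columns. We claim that for small $\delta'\leq\delta$, the following hold with probability $1-o(1)$. These columns are independent modulo $\ell$, the space $D$ has no non-zero sparse vector, and
\begin{equation}\label{eq:pool}
\sum_{0\neq t\in D}\ \prod_{b\notin J}|\EE\,\ee(t_by_b/\ell)|^2\leq e^{-cN}
\end{equation}
for every free column $y$ and every set $J$ of at most $\delta'N$ row indices.

The first two claims follow from Odlyzko's bound. A non-sparse $t$ lies in $D$ with probability at most $(\ell^{-1}+\theta^{\delta N})^{q-M}\leq2\ell^{M-q}$. By Parseval, the sum in \eqref{eq:pool}, extended to all $t\in\F_\ell^N$, is at most $\ell^{|J|+(1-\tau)N}$. So its part over non-sparse $t\in D$ has expectation at most $2\ell^{M+\delta'N-(\tau-1/2)N}$. For small $\delta'$ and large $B$, Markov's inequality and a union bound over $y$ and $J$ prove the claim.

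From now on we fix such columns, and a complement $R^{N'}$ to their span. By invariance of $\mathcal Z$, we may replace the free columns by their projections $u_1,\dots,u_M\in R^{N'}$. A bar will denote reduction modulo $\ell$. Put $A=\ell R^{N'}$.

\smallskip\noindent{\bf Step 2: one free column.} Let $y$ be a free column, with projection $u$. By \eqref{eq:pool} with $J=\emptyset$ and Parseval, $\bar u$ is exponentially close to uniform in total variation.

Extend a non-trivial character $\chi$ of $A$ to $R^{N'}$. Then $\chi(u)=\ee(\psi\cdot y/\ell^k)$, where $\psi\in R^N$ annihilates the fixed columns and $\ell\psi\neq0$. Some multiple of $\ell\psi$ equals $\ell^{k-1}t$ with $0\neq t\in D$. So there is a set $J$ of $\lfloor\delta'N\rfloor$ indices $b$ with $\ell\psi_b\neq0$. By Parseval,
$$
\ell^{N'}\sum_{v\in\F_\ell^{N'}}\big|\EE[\chi(u)1_{\bar u=v}]\big|^2
=\sum_{t\in D}\prod_{b=1}^N\Big|\EE\,\ee\Big(\frac{(\psi_b+\ell^{k-1}t_b)y_b}{\ell^k}\Big)\Big|^2.
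$$
Each factor with $b\in J$ is at most $\theta^2$. Without those factors, the sum equals
$$
|D|\,\EE\big[\ee(\psi\cdot(y'-y'')/\ell^k)\,1_{\bar y'-\bar y''\perp D}\big],
$$
where $y',y''$ are independent copies of $y$ with the coordinates in $J$ set to zero. This is at most its value at $\psi=0$, which is at most $2$ by \eqref{eq:pool}. So the whole sum is at most $2\theta^{2|J|}$.

Let $\lambda_{i,v}$ be the distribution of $u_i$ given $\bar u_i=v$, provided $\PP(\bar u_i=v)\geq\frac12\ell^{-N'}$. Otherwise let it be uniform on the lifts of $v$. At a total cost of $o(1)$, we may assume that the $\bar u_i$ are exactly uniform and that $u_i\sim\lambda_{i,\bar u_i}$. For uniform $v$, we have shown that $\EE|\widehat\lambda_{i,v}(\chi)|^2\leq8\theta^{2|J|}$. Hence
\begin{equation}\label{eq:bias}
\PP_v\big(|\widehat\lambda_{i,v}(\chi)|>1/2\big)\leq e^{-cN}.
\end{equation}

\smallskip\noindent{\bf Step 3: a random change of basis.} Let $h_1,\dots,h_M$ be an independent uniform basis of $R^M$, and define $W\in\Mat_{N',M}(R)$ by $Wh_i=u_i$. By invariance of $\mathcal Z$, we may use $W$ as the block of free columns. Its reduction $\overline W$ is uniform and independent of the basis. Condition on $\overline W$, choose a lift $W_0$, and put $Z=W-W_0\in\Hom(R^M,A)$. Then $Z$ has the form in Lemma~\ref{lem:basis}, where $\nu_{i,h}$ is the translate of $\lambda_{i,\overline W\bar h}$ by $-W_0h$.

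The matrix $\overline W$ sends linearly independent vectors to independent uniform vectors. By \eqref{eq:bias}, the probability that the hypothesis of the lemma fails is at most $\ell^{kN}(M\ell^Me^{-cN})^{t_0+1}$. This is $o(1)$ if first $B$, and then $t_0$, are large constants.

As $Z$ has entries in $\ell R$, every monomial of degree at least $k$ in these entries vanishes. So $\ee(f(W_0+Z)/\ell^k)$ is a phase of degree less than $k$ in $Z$, for every polynomial $f$. The indicator of $\mathcal Z$ on the residue class is the average of these phases over all $R$-linear combinations $f$ of its equations. By Lemma~\ref{lem:basis}, we may replace $Z$ by a uniform map at a cost of $o(1)$. Then $W$ is uniform, which is the distribution that arises from uniform free columns.\qed

\section{Matrix normal models}\label{sec:mnm}
\subsection{General distributions}
\begin{proof}[Proof of Theorem~\ref{theo:general}]
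Let $A\subseteq K$ be a finitely generated ring containing the atoms. If $\mu$ has at least two atoms, choose two and adjoin the inverse of their difference. There are homomorphisms $A\to\F_\ell$ for infinitely many primes $\ell$ (compare \cite{VWW}). Indeed, $A$ maps to a number field by the Nullstellensatz, and infinitely many primes split completely in that field.

The entries of $Y$ that are not atoms are almost surely algebraically independent over the countable ring $A$. Extend the homomorphism by sending them to independent uniform elements of $\F_\ell$. Either $\mu$ has two atoms with distinct images, or it has a non-zero continuous part. So the image of $Y$ is $\epsilon$-balanced for some $\epsilon>0$. By Lemma~\ref{lem:typical}, $Y$ is not degenerate when this image is typical. Part (2) follows from Theorem~\ref{theo:exp} with one fixed $\ell$. Part (1) follows from Theorem~\ref{theo:finite}, since $\ell$ can be arbitrarily large.
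\end{proof}

\subsection{The remaining formats}
We stack a tuple of $p\times q$ matrices into one $mp\times q$ matrix.

\begin{lemma}\label{lem:haar}
Fix $m\geq2$, $\Delta$, a prime $\ell$ and $\eta>0$. There is $k$ with the following property, where $R=\Z/\ell^k\Z$. For every admissible triple with these values of $m$ and $\Delta$, with $p\leq q$ and $p$ large, there is a locally algebraic, $\GL_q(R)$-invariant set $\mathcal Z\subseteq\Mat_{mp,q}(R)$ of density at most $\eta$ that contains the reduction of every integer tuple that is not typical.
\end{lemma}

\begin{proof}
{\bf The case $\Delta\neq0$.} Choose $L$ with $4\ell^{-L}\leq\eta/2$. In the notation of Lemma~\ref{lem:seq}, let $i$ be the first index with $i=j$ or $n_{i+2}\leq L$. Since $m$ and $\Delta$ are fixed, $\alpha_i$ lies in a finite set independent of $(p,q)$.

Consider the tuples of dimension $\alpha_i$ over the $\ell$-adic integers $\Z_\ell$ that are not typical over $\Q_\ell$. The ideal of polynomials over $\Z_\ell$ that vanish on them is non-zero and invariant under change of bases. Let $\mathcal Z_i$ be its zero set over $R$. The zeros of a non-zero polynomial have Haar measure zero. So for large $k$, the density of $\mathcal Z_i$ is at most $\eta/2$ for each of the finitely many possible $\alpha_i$.

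For $l=i-1,\dots,0$, we define a set $\mathcal Z_l$ of tuples of dimension $\alpha_l$ over $R$. It contains every tuple whose stacked matrix is not injective modulo $\ell$. For any other tuple, the cokernel of the stacked matrix is free, and the quotient map $(R^{n_{l+1}})^m\to R^{n_{l+2}}$ is a tuple of dimension $\alpha_{l+1}$. We put the original tuple in $\mathcal Z_l$ if this one lies in $\mathcal Z_{l+1}$.

By induction, $\mathcal Z_l$ is well defined and invariant under change of bases. It is locally algebraic. Indeed, on a residue class the quotient map is given by polynomials in the entries and in the inverse of one invertible minor, and that inverse is a fixed power of the minor. By Lemma~\ref{lem:refl}, $\mathcal Z_l$ contains the reductions of all tuples over $\Z_\ell$ that are not typical.

A uniform stacked matrix fails to be injective modulo $\ell$ with probability at most $\ell^{-n_{l+2}}$. Given that it is injective, the quotient map, in a random basis, is a uniform surjection. Since $n_{l+2}<n_l$, a uniform tuple of dimension $\alpha_{l+1}$ is at least as likely to be surjective as the stacked matrix is to be injective. So the density of $\mathcal Z_l$ exceeds that of $\mathcal Z_{l+1}$ by at most $\ell^{-n_{l+2}}$. Thus $\mathcal Z=\mathcal Z_0$ has density at most $\eta/2+4\ell^{-L}\leq\eta$.

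\smallskip\noindent{\bf The case $\Delta=0$.} Let $\mathcal Z$ be the zero set of the discriminant of $\det(sV_1+tV_2)$. We must show that, for Haar random $V$ over $\Z_\ell$, the valuation of this discriminant is bounded in probability as $p\to\infty$. Let $\overline V$ be the reduction of $V$. We use Kronecker's classification of pencils.

If the determinant of $\overline V$ vanishes identically, then $\overline V$ contains $\Sigma^iI$, of dimension $(i,i+1)$, for some $i<p$. By \eqref{eq:inj}, this has probability at most $p\ell^{-p}$. Otherwise $\overline V$ is a direct sum of parts indexed by closed points of the projective line, with no morphisms or extensions between different parts. At a point with residue field $\F_Q$, the possible parts correspond to finite $\F_Q[[t]]$-modules. There are $Q^{n^2-n}$ nilpotent $n\times n$ matrices over $\F_Q$ \cite{FH}. So the sum of $1/|\Aut|$ over the modules of length $n$ is at most $4Q^{-n}$.

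Write $\overline V=\overline V'\oplus\overline V''$, where $\overline V'$ collects the parts of length at least two. The sum of $1/|\Aut M|$ over all possible classes $M$ of $\overline V'$ is at most $\prod(1+8Q^{-2})$, taken over all closed points, and this product converges. Each class of $\overline V$ has probability at most $1/|\Aut\overline V|$. The sum of $1/|\Aut|$ over all classes of dimension $(n,n)$ is $\pi_n^{-2}\leq16$. Hence $\PP(\overline V'\cong M)\leq16/|\Aut M|$. So, except with probability $\eta/2$, the class of $\overline V'$ lies in a finite list independent of $p$.

Fix $\overline V$, in bases adapted to the decomposition. Consider the map $(g,V',V'')\mapsto g\cdot(V'\oplus V'')$, where $g\equiv1\bmod\ell$ is a change of bases and $V',V''$ lift the two summands. Its differential modulo $\ell$ is onto, as there are no extensions between the summands. By Hensel's lemma, it carries Haar measure to Haar measure on the lifts of $\overline V$. The discriminant of $V''$ and the resultant of the two determinants are units. So the valuation for $V$ is distributed like the valuation for a Haar random lift $V'$. The latter is almost surely finite, so one $k$ works for the whole finite list.
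\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\eta>0$. By Theorem~\ref{theo:general}(1), the probability of degeneracy is at most $\eta$ unless $(m,\Delta)$ lies in a finite set. Fix such a pair, assume $p\leq q$, and let $p\to\infty$. Then $m\geq2$, and $mp/2\leq q\leq mp$ for large $p$. (For $m\geq3$, the lower bound follows from \eqref{eq:reduced}.) Take $\ell$ as in \eqref{eq:coll}, and take $k$ and $\mathcal Z$ from Lemma~\ref{lem:haar}. Lemma~\ref{lem:typical} and Theorem~\ref{theo:powers}, with $N=mp$, give
$$
\PP(Y\text{ is degenerate})\leq\PP(Y\bmod\ell^k\in\mathcal Z)\leq\eta+o(1).
$$
As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Thresholds and rounded data}
\begin{proof}[Proof of Corollary~\ref{cor:thresh}]
Theorems~\ref{theo:main} and~\ref{theo:general} give the upper bounds on the three thresholds. In the second case, we exclude the conics $mpq-p^2-q^2=\Delta$ with $m+|\Delta|$ bounded. For $m<\mlt_b=\mlt_e$, the likelihood is always unbounded.

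It remains to show that no $Y$ has a unique MLE if $\Delta\in\{0,-d^2\}$, $d>1$ and $(p,q)\neq(2,2)$. We argue as in \cite[Section 6.2]{DM}. Stability is an open condition, so by Theorem~\ref{theo:DM} there is no stable complex representation of dimension $(p,q)$. By Theorem~\ref{theo:dict}, this settles $K=\C$.

Suppose a real $Y$ has a unique MLE. Then $Y$ is indecomposable, and its complexification is a direct sum of at least two stable representations. Viewed over $\R$, the complexification is $Y^2$. By Krull--Schmidt there are exactly two summands, each of dimension $(p/2,q/2)$. Their stability forces $d=2$, and then $\Delta=-4$ since $(p,q)\neq(2,2)$. Both summands have no self-extensions, so they lie in the open orbit, which contains a real point $W$. Thus $Y^2\cong W^4$ over $\R$, contradicting Krull--Schmidt.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
Write the Gaussian array as $X+G/2$, where $G$ is standard Gaussian and independent of $X$. Condition on $X$. The entries of $Y$ are then independent. Each takes two consecutive values with probabilities bounded below by an absolute constant $\epsilon$. So $Y$ is $\epsilon$-balanced modulo every prime.

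For an entry $\xi$, the Fourier series of the square wave gives
$$
|\EE(-1)^\xi|\leq\frac4\pi\sum_{n\geq1\text{ odd}}\frac{e^{-\pi^2n^2/8}}n<0.4.
$$
So the collision probability modulo $2$ is below $0.58<2^{-0.7}$. The proof of Theorem~\ref{theo:main} used the distribution only through Theorems~\ref{theo:finite} and~\ref{theo:powers}. Both allow different distributions for different entries and are uniform in them. We conclude by averaging over $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRS} C.~Am\'endola, K.~Kohn, P.~Reichenbach and A.~Seigal, {\it Invariant theory and scaling algorithms for maximum likelihood estimation}, SIAM J. Appl. Algebra Geom.~{\bf 5} (2021), 304--337.

\bibitem{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, {\it Coxeter functors and Gabriel's theorem}, Russian Math. Surveys~{\bf 28} (1973), 17--32.

\bibitem{BV} A.~Bogdanov and E.~Viola, {\it Pseudorandom bits for polynomials}, SIAM J. Comput.~{\bf 39} (2010), 2464--2486.

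\bibitem{DM} H.~Derksen and V.~Makam, {\it Maximum likelihood estimation for matrix normal models via quiver representations}, {\tt arXiv:2007.10206}, 2020.

\bibitem{DMW} H.~Derksen, V.~Makam and M.~Walter, {\it Maximum likelihood estimation for tensor normal models via castling transforms}, Forum Math. Sigma~{\bf 10} (2022), e50.

\bibitem{DW} H.~Derksen and J.~Weyman, {\it An introduction to quiver representations}, Graduate Studies in Mathematics~{\bf 184}, American Mathematical Society, 2017.

\bibitem{DKH} M.~Drton, S.~Kuriki and P.~Hoff, {\it Existence and uniqueness of the Kronecker covariance MLE}, Ann. Statist.~{\bf 49} (2021), 2721--2754.

\bibitem{FH} N.~J.~Fine and I.~N.~Herstein, {\it The probability that a matrix be nilpotent}, Illinois J. Math.~{\bf 2} (1958), 499--504.

\bibitem{FORW} C.~Franks, R.~Oliveira, A.~Ramachandran and M.~Walter, {\it Near optimal sample complexity for matrix and tensor normal models via geodesic convexity}, {\tt arXiv:2110.07583}, 2021.

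\bibitem{HC} H.~He and G.~Cheng, {\it Tensor-normal maximum likelihood estimation at the operator-norm sample threshold}, {\tt arXiv:2608.10488}, 2026.

\bibitem{King} A.~D.~King, {\it Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford~{\bf 45} (1994), 515--530.

\bibitem{Komlos} J.~Koml\'os, {\it On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar.~{\bf 2} (1967), 7--21.

\bibitem{Maples} K.~Maples, {\it Singularity of random matrices over finite fields}, {\tt arXiv:1012.2372}, 2010.

\bibitem{Odlyzko} A.~M.~Odlyzko, {\it On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A~{\bf 47} (1988), 124--133.

\bibitem{Reineke} M.~Reineke, {\it Dimension expanders via quiver representations}, {\tt arXiv:2202.07334}, 2022.

\bibitem{Schofield} A.~Schofield, {\it General representations of quivers}, Proc. London Math. Soc.~{\bf 65} (1992), 46--64.

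\bibitem{ST} I.~Soloveychik and D.~Trushin, {\it Gaussian and robust Kronecker product covariance estimation: existence and uniqueness}, J. Multivariate Anal.~{\bf 149} (2016), 92--113.

\bibitem{Viola} E.~Viola, {\it The sum of $d$ small-bias generators fools polynomials of degree $d$}, Comput. Complexity~{\bf 18} (2009), 209--217.

\bibitem{VWW} V.~H.~Vu, M.~M.~Wood and P.~M.~Wood, {\it Mapping incidences}, J. London Math. Soc.~{\bf 84} (2011), 433--445.

\bibitem{Wood} M.~M.~Wood, {\it Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math.~{\bf 141} (2019), 383--398.

\end{thebibliography}
\end{document}
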